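\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\mathrm{Re}\,}
\newcommand{\Ip}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\WN}{W^{2,p}_{m,\mathcal N}}

\begin{document}

\title{Optimal angle and sharp resolvent bounds for singular parabolic problems in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the spectrum and the angle of analyticity of the singular operators
$$
\cL=\sum_{i,j=1}^{N+1}q_{ij}D_{ij}+\frac cy D_y
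$$
in $L^p(\R^{N+1}_+;y^m dxdy)$, with Neumann or oblique derivative conditions at $y=0$. In an explicit range of $(m+1)/p$ the spectrum is $(-\infty,0]$, the angle is $\pi/2$ and $-\cL$ has a bounded $H^\infty$-calculus of angle zero. Outside this range the spectrum is $\C$. At angular distance $\eps$ from $(-\infty,0]$ the resolvent grows like $e^{\Lambda/\sqrt\eps}$, up to powers of $\eps$, and we compute $\Lambda$.
\end{abstract}

\section{Introduction}

In this paper we find the spectrum, the angle of analyticity and the growth of the resolvent of the singular operators
\begin{equation}\label{general}
\cL=\sum_{i,j=1}^{N+1}q_{ij}D_{ij}+\frac cy D_y
\end{equation}
on $\R^{N+1}_+=\{(x,y):x\in\R^N,\ y>0\}$, with the Neumann condition at $y=0$. The matrix $Q=(q_{ij})$ is real, symmetric and positive definite, and $c\in\R$. We work in $L^p_m=L^p(\R^{N+1}_+;y^mdxdy)$, $1<p<\infty$, $m\in\R$, on the domain
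$$
\WN=\{u\in W^{2,p}_{loc}(\R^{N+1}_+):\ u,\ \nabla u,\ D^2u,\ y^{-1}D_yu\in L^p_m\}.
$$
Dividing by $q_{N+1,N+1}$ and changing the $x$ variables linearly, one arrives at
\begin{equation}\label{model}
\cL=\Delta_x+2a\cdot\nabla_xD_y+B,\qquad B=D_{yy}+\frac cyD_y,\qquad a\in\R^N,\ |a|<1,
\end{equation}
and we keep this form until Section \ref{sec general}.

If $a=0$, then $\cL$ is the Caffarelli--Silvestre extension operator. Its two summands commute and the semigroup is analytic in the right half-plane, see \cite{MNS-Caf}. For general $a$, Metafune, Negro and Spina \cite[Theorem 7.7]{MNS} proved that, when $0<(m+1)/p<c+1$, the operator $\cL$ generates a semigroup with maximal regularity which is analytic in the sector of angle
$$
\frac\pi2-\omega_a,\qquad \omega_a=\arcsin|a|.
$$
This angle tends to $0$ as $|a|\to1$. Their theorem was extended to operators with powers of $y$ in front of the second derivatives in \cite{MNS-deg}, and to potentials and Dirichlet conditions in \cite{Negro}. Gaussian bounds were obtained in \cite{NS1,NS2}, for complex times in the smaller sector of angle $\frac\pi2-\arctan\frac{|a|}{1-|a|}$. To our knowledge the angle $\frac\pi2-\omega_a$ has not been improved. Solvability for variable coefficients and real spectral parameter is studied by Dong and Phan \cite{DP}, and the $H^\infty$-calculus of the Laplacian in weighted spaces on the half-space in \cite{LLRV}.

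We prove that the mixed derivatives cause no loss of angle, and we find all the admissible weights. If
\begin{equation}\label{range}
0<\frac{m+1}p<c+1\qquad\text{or}\qquad c+1<\frac{m+1}p\le0,
\end{equation}
then the spectrum of $\cL$ is $(-\infty,0]$, the semigroup is analytic of angle $\pi/2$ and $-\cL$ has a bounded $H^\infty$-calculus of angle zero. If \eqref{range} fails, the spectrum is the whole plane (Theorems \ref{teo Lp} and \ref{teo general}). For $c>-1$ the Gaussian bounds extend to all times with positive real part (Theorem \ref{teo kernel}).

One may then expect $\cL$ to behave like a self-adjoint operator, with a polynomial resolvent bound near the spectrum and a Mikhlin--H\"ormander calculus. This is false as soon as $ca\ne0$. Let
\begin{equation}\label{defF}
F(s)=\int_\R\frac{(s-\eta^2)^+}{(s-\eta^2)^2+1}\,d\eta,\qquad K=\max_{s\in\R}F(s),\qquad \Lambda=K\,\frac{|c|\,|a|}{\sqrt{1-|a|^2}}.
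\end{equation}
The function $F$ is continuous, zero for $s\le0$, positive for $s>0$ and tends to $0$ at $+\infty$; numerically $K\approx1.27$. If \eqref{range} holds and $ca\neq0$, we show that
\begin{equation}\label{main est}
C^{-1}\eps^{-5/4}e^{\Lambda/\sqrt\eps}\le\|\lambda(\lambda-\cL)^{-1}\|_{\mathcal B(L^p_m)}\le C\eps^{-M}e^{\Lambda/\sqrt\eps},\qquad|\arg\lambda|=\pi-\eps.
\end{equation}
In the form space $L^2_c$, $c>-1$, one can take $M=5/4$, so that the resolvent norm is known up to constants. In the other spaces the exponential factor is exact, but we do not determine the best $M$. When $ca=0$ the upper bound still holds, and is polynomial.

Let us outline the proof. As in \cite{MNS}, the Fourier transform in $x$ and a multiplication by $e^{i(a\cdot\xi)y}$ lead to the operator $A=B-i\beta/y$ on the half-line, with $\beta=c\,a\cdot\xi$. This is a Coulomb Hamiltonian with imaginary charge. Its spectrum is described by Derezi\'nski and Richard \cite{DR}; we need resolvent bounds with precise dependence on $\beta$, and we prove them directly. The product $y(k^2-A)$ is, in the variable $\sqrt y$, a shifted complex harmonic oscillator, a classical observation (see e.g. \cite{DK}). The semigroup of such an oscillator is bounded in a region of complex times larger than a sector, see Boulton \cite{Boulton} and Viola \cite{Viola}. We integrate it over one period along the boundary of this region, where it factors into three contractions, and obtain the upper bound. The lower bound comes from solutions given by Laplace contour integrals. Exponential resolvent growth for the complex oscillator goes back to the work of Davies \cite{Davies}, and estimates of the form $h^{-1/2}e^{\mathrm{action}/h}$, of which \eqref{main est} is an analogue, were proved for other models by Bordeaux Montrieux \cite{BM}. The step from $L^2_c$ to $L^p_m$ uses the real time kernel bounds of \cite{NS1} and a standard Phragm\'en--Lindel\"of argument.

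\medskip
The plan is the following. Section \ref{sec prel} contains the results we quote and two lemmas on weighted Sobolev spaces. In Section \ref{sec 1d} we prove upper and lower bounds for the operator $A$. In Section \ref{sec L} we deduce the results for \eqref{model} when $0<(m+1)/p<c+1$. Section \ref{sec general} treats general matrices, oblique derivative conditions and the remaining values of $m$.

\bigskip
\noindent\textbf{Notation.} Throughout, $N\ge1$, $1<p<\infty$ and $\mu=(m+1)/p$. We set $W^{2,p}_m=\{u\in W^{2,p}_{loc}:u,\nabla u,D^2u\in L^p_m\}$, and write $L^p_m(\R_+)$, $\WN(\R_+)$ for the corresponding spaces on the half-line. We put $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ and $\C_+=\Sigma_{\pi/2}$. The relation $f\simeq g$ means that $f/g$ lies between two positive constants. The constants $C,M$ may change from line to line.

\section{Weighted Sobolev spaces and known results}\label{sec prel}

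Let $\mathcal D$ be the set of functions in $C_c^\infty([0,\infty))$ which are constant near $0$.

\begin{teo}{\em\cite[Section 7]{MNS}}\label{teo MNS}
Let $0<\mu<c+1$. The operator \eqref{model} with domain $\WN$ generates a bounded analytic semigroup in $L^p_m$, consistent with the one in $L^2_c$, and $C_c^\infty(\R^N)\otimes\mathcal D$ is a core. In $L^2_c$ the operator $-\cL$ is associated with a closed sectorial form $\mathfrak a$ such that $\Rp\mathfrak a(u,u)\ge(1-|a|)\|\nabla u\|^2_{L^2_c}$.
\end{teo}

For $c>-1$ the measure $dV=y^cdxdy$ is doubling on $\R^{N+1}_+$, and the ball of centre $X=(x,y)$ and radius $r$ has measure $V(X,r)\simeq r^{N+1}(y\vee r)^c$. The weight $y^{m-c}$ belongs to the Muckenhoupt class $A_p(dV)$ exactly when $0<\mu<c+1$. In this case the Hardy--Littlewood maximal operator $\mathcal M$ of $dV$ is bounded in $L^p_m$.

\begin{teo}{\em\cite[Theorem 4.18]{NS1}}\label{teo NS}
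If $c>-1$ and $t>0$, then $e^{t\cL}$ has a kernel $p_\cL$ with respect to $dV$, and
\begin{equation}\label{gauss}
|p_\cL(t,X,Y)|\le\frac{C}{\sqrt{V(X,\sqrt t)V(Y,\sqrt t)}}\exp\Big(-\frac{|X-Y|^2}{Ct}\Big).
\end{equation}
\end{teo}

\begin{prop}{\em\cite[Lemma 6.18]{Ouhabaz}}\label{PL}
Let $0<\psi'<\psi\le\pi/2$ and let $H$ be holomorphic in $\Sigma_\psi$, with $|H|\le C_0$ and $|H(t)|\le C_0e^{-d/t}$ for $t>0$. Then $|H(z)|\le C_0\exp\big(-\frac{d}{2|z|}\sin(\psi-\psi')\big)$ in $\Sigma_{\psi'}$.
\end{prop}

We say that $-\cL$ has a bounded $H^\infty$-calculus of angle zero if, for every $\theta\in(0,\pi)$, one has $\|h(-\cL)\|\le C_\theta\sup_{\Sigma_\theta}|h|$ for all bounded holomorphic $h$ on $\Sigma_\theta$ which decay like a power at $0$ and $\infty$. The first part of the next result is due to McIntosh, see \cite[Chapter 7]{Haase}, and the second to Martell \cite[Section 7]{Martell}.

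\begin{teo}\label{teo Hinfty}
Let $c>-1$ and let $-G$ be injective and m-accretive in $L^2_c$. Assume that $e^{zG}$ is analytic and bounded in every sector $\Sigma_{\pi/2-\eps}$. Then $-G$ has a bounded $H^\infty$-calculus of angle zero in $L^2_c$. If in each of these sectors the kernel of $e^{zG}$ also satisfies \eqref{gauss}, with $|z|$ in place of $t$ and $C=C(\eps)$, then the estimates for $h(-G)$ hold in $L^p(w\,dV)$ for every $w\in A_p(dV)$.
\end{teo}

We shall use two elementary lemmas. Let $Z^p_m=\{u\in W^{2,p}_m:y^{-2}u,\ y^{-1}\nabla u\in L^p_m\}$. By the Leibniz rule, multiplication by $y^\sigma$ maps $Z^p_{m+p\sigma}$ onto $Z^p_m$. By cut-off and mollification, test functions supported in $\{y>0\}$ are dense in $Z^p_m$.

\begin{lem}\label{hardy}
If $\mu\le0$ or $\mu>2$, then $W^{2,p}_m=Z^p_m$. The same is true on $\R_+$.
\end{lem}
{\sc Proof.} Let $g,g'\in L^p_m(\R_+)$. Hardy's inequality $\|g/y\|_{L^p_m}\le C\|g'\|_{L^p_m}$ holds if $\mu>1$. It also holds if $\mu\le0$, because then $g$ is continuous up to $0$ and $g\in L^p_m$ forces $g(0)=0$. Apply it for a.e. $x$ to $u$ and $\nabla u$, and then to $u$ with $m-p$ in place of $m$.\qed

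For $\xi\in\R^N$ we set $\cL_\xi=B+2i(a\cdot\xi)D_y-|\xi|^2$.

\begin{lem}\label{slice}
Let $c,m\in\R$ and let $\lambda-\cL:\WN\to L^p_m$ be bijective. Then for all $\xi\in\R^N$ and $U\in\WN(\R_+)$
$$
\|U\|_{L^p_m}\le\|(\lambda-\cL)^{-1}\|_{\mathcal B(L^p_m)}\|(\lambda-\cL_\xi)U\|_{L^p_m},\qquad\|y^{-1}U'\|_{L^p_m}\le C\|(\lambda-\cL_\xi)U\|_{L^p_m}.
$$
Moreover $\lambda\notin(-\infty,0]$.
\end{lem}
{\sc Proof.} The inverse is bounded from $L^p_m$ to $\WN$. Take $\chi\in C_c^\infty(\R^N)$ with $\|\chi\|_p=1$ and $u_R=R^{-N/p}\chi(x/R)e^{i\xi\cdot x}U(y)$. As $R\to\infty$ we have $\|(\lambda-\cL)u_R\|_{L^p_m}\to\|(\lambda-\cL_\xi)U\|_{L^p_m}$, and both inequalities follow. If $\lambda=-r^2$ with $r\in\R$, the first one fails for $\xi=0$ and $U=e^{iry}\chi_1(y/R)$, where $0\ne\chi_1\in C_c^\infty(1,2)$ and $R$ is large.\qed

\section{The operator $A=B-i\beta/y$}\label{sec 1d}

In this section $c>-1$, $\nu,s\in\R$ and $\beta=c\nu$. We define $k=|k|e^{i\theta}$ by
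$$
k^2=-s+i,\qquad0<\theta<\frac\pi2.
$$
Then $|k|\ge1$ and, since $2\,\Rp k\,\Ip k=1$, also $\Rp k\ge(2|k|)^{-1}$ and $\cos\theta\ge(2|k|^2)^{-1}$. We write $f\lesssim g$ when $f\le C|k|^Mg$ with $C,M$ depending only on $c$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_c(\R_+)$.

Let $\cS$ be the Schwartz space of $[0,\infty)$ and $\cS_\nu=\{u\in\cS:u'(0)=i\nu u(0)\}$. The operator $A=B-i\beta/y$ maps $\cS_\nu$ into $\cS$, and $e^{-i\nu y}\cS_\nu\subset\WN(\R_+)$ if $m>-1$. As observed in \cite[Section 5]{MNS}, for $\nu=a\cdot\xi$
\begin{equation}\label{gauge}
e^{i\nu y}(\lambda-\cL_\xi)e^{-i\nu y}=\lambda+Q_a(\xi)-A,\qquad Q_a(\xi)=|\xi|^2-(a\cdot\xi)^2.
\end{equation}

\subsection{The auxiliary operator $T_\kappa$}

For $\kappa\in\R$ let $T_\kappa=-yD_{yy}-\kappa D_y+k^2y$, and let $e_\zeta(y)=e^{-\zeta y}$. Direct computations give
\begin{gather}
y(k^2-A)=T_c+i\beta,\qquad(D_y+k)T_c=(T_{c+1}+k)(D_y+k),\label{intertw}\\
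T_\kappa e_\zeta=(k^2-\zeta^2)\,ye_\zeta+\kappa\zeta e_\zeta=(\zeta^2-k^2)\,\partial_\zeta e_\zeta+\kappa\zeta e_\zeta.\label{Texp}
\end{gather}
We abbreviate $T=T_{c+1}$. Since $y^cTg=-(y^{c+1}g')'+k^2y^{c+1}g$ and $c+1>0$,
\begin{equation}\label{symm}
\int_0^\infty(Tg_1)\,g_2\,y^cdy=\int_0^\infty(g_1'g_2'+k^2g_1g_2)\,y^{c+1}dy,\qquad g_1,g_2\in\cS.
\end{equation}

\begin{lem}\label{coercive}
For every $g\in\cS$
$$
(i)\ \ \|g\|^2\lesssim\Rp\big(e^{-i\theta}\langle Tg,g\rangle\big),\qquad(ii)\ \ \|yg\|+\|yg'\|\lesssim\|Tg\|+\|g\|.
$$
\end{lem}
{\sc Proof.} By \eqref{symm}, the right hand side of (i) equals $\cos\theta\int_0^\infty(|g'|^2+|k|^2|g|^2)y^{c+1}dy$. On the other hand $(c+1)\|g\|^2=-2\Rp\int_0^\infty g'\bar g\,y^{c+1}dy$, and (i) follows. Next, $\langle Tg,yg\rangle=\|yg'\|^2+k^2\|yg\|^2+\langle yg',g\rangle$. Multiplying by $e^{-i\theta}$ and taking real parts we get
$$
\cos\theta\,\big(\|yg'\|^2+\|yg\|^2\big)\le\|Tg\|\,\|yg\|+\|yg'\|\,\|g\|,
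$$
which gives (ii).\qed

Let $\mathcal E$ be the linear span of the functions $e_\zeta$, $\zeta\in\C_+$. They are linearly independent, and $\mathcal E$ is dense in $L^2_c(\R_+)$ by the injectivity of the Laplace transform. The next lemma constructs $e^{-tT}$ along the curve
$$
t(\sigma)=\int_0^\sigma\frac{2i\,d\eta}{k^2+\eta^2},\qquad\sigma\ge0,\qquad t(\infty)=\frac{i\pi}k.
$$

\begin{lem}\label{flow}
There are linear maps $S(\sigma):\mathcal E\to\mathcal E$, $\sigma\ge0$, such that $S(0)=I$ and, for every $\phi\in\mathcal E$,
$$
\|S(\sigma)\phi\|\le\|\phi\|,\qquad\frac d{d\sigma}S(\sigma)\phi=-t'(\sigma)\,TS(\sigma)\phi,\qquad\lim_{\sigma\to\infty}S(\sigma)\phi=e^{-i\pi(c+1)}\phi.
$$
The derivative and the limit exist in $\cS$.
\end{lem}
{\sc Proof.} Put $\kappa=c+1$. If $\Rp\tau\ge0$ and $\zeta\in\C_+$, then $1+\tau\zeta=\zeta(\tau+1/\zeta)$ is a product of two elements of $\C_+$, and $\zeta/(1+\tau\zeta)\in\C_+$. With the principal branch we can therefore define $P(\tau):\mathcal E\to\mathcal E$ by
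$$
P(\tau)e_\zeta=(1+\tau\zeta)^{-\kappa}e_{\zeta/(1+\tau\zeta)}.
$$
Differentiation shows that $\partial_\tau P(\tau)\phi=(yD_{yy}+\kappa D_y)P(\tau)\phi$. Hence, for $r\ge0$,
$$
\frac d{dr}\|P(r\tau)\phi\|^2=-2\,\Rp\tau\int_0^\infty|D_yP(r\tau)\phi|^2y^{c+1}dy\le0,
$$
and $P(\tau)$ is a contraction. We now set
$$
\tau=\frac{2i\sigma}{k^2+\sigma^2},\qquad\alpha=\frac{k^2-\sigma^2}{k^2+\sigma^2},\qquad S(\sigma)=e^{-i\sigma y}P(\tau)\,e^{-i\sigma y}.
$$
Since $\Rp\tau=2\sigma|k^2+\sigma^2|^{-2}\ge0$, each $S(\sigma)$ is a contraction. Explicitly,
$$
S(\sigma)e_\zeta=\rho^{-\kappa}e_{\zeta_\sigma},\qquad\rho=1+\tau(\zeta+i\sigma)=\alpha+\tau\zeta,\qquad\zeta_\sigma=\frac{k^2\tau+\alpha\zeta}{\rho}.
$$
From $\tau'=t'\alpha$ and $\alpha'=t'k^2\tau$ we obtain $\rho'=t'\rho\,\zeta_\sigma$ and $\zeta_\sigma'=t'(k^2-\zeta_\sigma^2)$. By \eqref{Texp} this is the stated differential equation. As $\sigma\to\infty$ we have $\rho\to-1$ and $\zeta_\sigma\to\zeta$. Finally $\arg\rho>\arg(\zeta+i\sigma)-\pi/2\to0$, so that $\arg\rho\to\pi$.\qed

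\subsection{Upper bounds}

We set $\varpi=\exp(-i\pi c+\pi\beta/k)$. Note that $|\varpi|=\exp(\pi\beta\cos\theta/|k|)\neq1$ if $\beta\ne0$. In the following lemma $\beta$ can be any nonzero real number.

\begin{lem}\label{solve T}
If $\beta\ne0$ and $\phi\in\mathcal E$, there is $g\in\cS$ such that $(T+k+i\beta)g=\phi$ and
$$
\|g\|\lesssim e^{|\beta|F(s)}\|\phi\|.
$$
If $s$ belongs to a compact set $J\subset(0,\infty)$, then $\|g\|\le C_J(1+|\beta|)^{-1/2}e^{|\beta|F(s)}\|\phi\|$.
\end{lem}
{\sc Proof.} Put $z=k+i\beta$ and
\begin{equation}\label{period}
g=\frac1{1-\varpi}\int_0^\infty e^{-zt(\sigma)}S(\sigma)\phi\;t'(\sigma)\,d\sigma.
\end{equation}
The integral converges in $\cS$. By Lemma \ref{flow}, $T+z$ maps the integrand to $-\frac d{d\sigma}\big(e^{-zt}S\phi\big)$. Since $e^{-zt(\infty)}e^{-i\pi(c+1)}=\varpi$, we get $(T+z)g=\phi$.

If $\beta\ge-|k|$, then $\Rp(e^{-i\theta}z)=|k|+\beta\sin\theta\ge0$ and Lemma \ref{coercive}(i) yields $\|g\|\lesssim\|\phi\|$. This implies both claims, because $\min_JF>0$.

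If $\beta<-|k|$, then $|1-\varpi|\ge1-e^{-\pi\cos\theta}\gtrsim1$. Moreover $e^{-kt(\sigma)}=(k-i\sigma)/(k+i\sigma)$ has modulus at most $1$, and
$$
|e^{-i\beta t(\sigma)}|=e^{|\beta|\Phi(\sigma)},\qquad\Phi(\sigma)=2\int_0^\sigma\frac{s-\eta^2}{(s-\eta^2)^2+1}\,d\eta\le F(s).
$$
Thus \eqref{period} gives
$$
\|g\|\lesssim\|\phi\|\int_0^\infty\frac{e^{|\beta|\Phi(\sigma)}}{|k^2+\sigma^2|}\,d\sigma.
$$
As $|k^2+\sigma^2|\ge1$, and $|k^2+\sigma^2|\ge\sigma^2/2$ for $\sigma\ge2|k|$, the first claim follows. If $s\in J$, then $\Phi$ increases on $[0,\sqrt s]$ and decreases afterwards, with $\Phi(\sqrt s)=F(s)$ and $\Phi''(\sqrt s)=-4\sqrt s$. Hence $F(s)-\Phi(\sigma)\ge C_J^{-1}\min\{(\sigma-\sqrt s)^2,1\}$, and the last integral is at most $C_J|\beta|^{-1/2}e^{|\beta|F(s)}$.\qed

\begin{prop}\label{upper 1d}
Let $u\in\cS_\nu$ and $f=(k^2-A)u$. Then
\begin{itemize}
\item[(i)] $\|u\|\le|s|^{-1}\|f\|$ if $s<0$;
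\item[(ii)] $\|u\|\lesssim(1+|\beta|)\,e^{|\beta|F(s)}\|f\|$ for every $s$;
\item[(iii)] $\|u\|\le C_J(1+|\beta|)^{1/2}e^{|\beta|F(s)}\|f\|$ if $s$ lies in a compact set $J\subset(0,\infty)$.
\end{itemize}
\end{prop}
{\sc Proof.} We have $y^cf=k^2y^cu-\big(y^c(u'-i\nu u)\big)'-i\nu y^cu'$ and $y^c(u'-i\nu u)=O(y^{c+1})$ at $0$. Integrating by parts,
\begin{equation}\label{energy}
\langle f,u\rangle=\|u'\|^2+k^2\|u\|^2-2i\nu\,\Rp\langle u',u\rangle.
\end{equation}
The real part of this identity gives (i).

Let $w=u'+ku$. Inserting $u'=w-ku$ in \eqref{energy} we find
$$
2\,\Rp k\,(k+i\nu)\,\|u\|^2=\langle f,u\rangle-\|w\|^2+2\,\Rp\langle w,ku\rangle+2i\nu\,\Rp\langle w,u\rangle.
$$
Since $|k+i\nu|\ge\Rp k$, we have $1+|k|+|\nu|\lesssim|k+i\nu|$. Therefore $\|u\|^2\lesssim\|f\|\|u\|+\|w\|^2+\|w\|\|u\|$, that is
\begin{equation}\label{u by w}
\|u\|\lesssim\|f\|+\|w\|.
\end{equation}
It remains to estimate $w$, which by \eqref{intertw} solves $(T+k+i\beta)w=(D_y+k)(yf)$. Assume $\beta\ne0$, fix $\phi\in\mathcal E$ and take $g$ from Lemma \ref{solve T}. By \eqref{symm} and an integration by parts,
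\begin{equation}\label{duality}
\int_0^\infty w\,\phi\,y^cdy=\int_0^\infty\big((D_y+k)(yf)\big)\,g\,y^cdy=\int_0^\infty f\,(kyg-yg'-cg)\,y^cdy.
\end{equation}
By Lemma \ref{coercive}(ii) and $Tg=\phi-(k+i\beta)g$, the last integral is
$$
\lesssim\|f\|\,\big(\|\phi\|+(1+|\beta|)\|g\|\big).
$$
Now (ii) and (iii) follow from Lemma \ref{solve T}, the density of $\mathcal E$ and \eqref{u by w}.

If $\beta=0$, we take $g$ from Lemma \ref{solve T} with a small parameter $\beta'\neq0$. This adds to \eqref{duality} the term $i\beta'\int_0^\infty wg\,y^cdy$, which tends to $0$ as $\beta'\to0$.\qed

\subsection{Lower bounds}

We show that Proposition \ref{upper 1d}(iii) is sharp, and that the same growth occurs in $L^p_m$.

\begin{prop}\label{lower 1d}
Let $c\ne0$, $s>0$ and $m>-1$. There is $C>0$ with the following property: if $n\ge C$ and $\beta=-n$, there exists $0\ne u\in\cS_\nu$ such that
$$
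\|u\|_{L^p_m}\ge C^{-1}\sqrt n\,e^{nF(s)}\,\|(k^2-A)u\|_{L^p_m}.
$$
\end{prop}
{\sc Proof.} {\em Step 1: explicit solutions.} Put $\zeta_0=i\sqrt s$, so that $\zeta_0^2-k^2=-i$. Near $-\zeta_0$ define $\varphi$ and $G$ by
$$
\varphi'(\zeta)=\frac{-i}{\zeta^2-k^2},\qquad\varphi(-\zeta_0)=0,\qquad G(\zeta)=(\zeta^2-k^2)^{c/2}e^{n\varphi(\zeta)},
$$
with a fixed branch of the power, and continue them analytically along the paths used below. Then $G'/G=(c\zeta+i\beta)/(\zeta^2-k^2)$. A clockwise turn around $k$ multiplies $G$ by $\varpi$, and $\varpi\to0$ as $n\to\infty$. By \eqref{Texp},
$$
(T_c+i\beta)\Big(\frac{G(\zeta)}{\zeta^2-k^2}\,e_\zeta\Big)=\partial_\zeta\big(G(\zeta)e_\zeta\big).
$$
Let $\zeta_1\in\C_+$ be close to $-\zeta_0$, and let $\Gamma\subset\C_+$ be a loop based at $\zeta_1$ which turns once clockwise around $k$. Define
$$
w_{\zeta_1}=\frac1{(1-\varpi)G(\zeta_1)}\int_\Gamma\frac{G(\zeta)}{\zeta^2-k^2}\,e_\zeta\,d\zeta,\qquad u_{\zeta_1}=\frac{(c\zeta_1+i\beta)w_{\zeta_1}+e_{\zeta_1}}{k^2-\zeta_1^2}.
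$$
Both functions are in $\cS$. We have $(T_c+i\beta)w_{\zeta_1}=-e_{\zeta_1}$ and then, by \eqref{Texp}, $(T_c+i\beta)u_{\zeta_1}=ye_{\zeta_1}$. At $y=0$ this reads $cu_{\zeta_1}'(0)=i\beta u_{\zeta_1}(0)$. Hence
$$
u_{\zeta_1}\in\cS_\nu,\qquad(k^2-A)u_{\zeta_1}=e_{\zeta_1}.
$$

{\em Step 2: a contour.} On the imaginary axis
$$
\frac d{d\eta}\Rp\varphi(i\eta)=\frac{s-\eta^2}{(s-\eta^2)^2+1}.
$$
Let $\Gamma_0$ be the boundary of the half-disc $\{\zeta\in\C_+:|\zeta|<R\}$, described clockwise from $-\zeta_0$. Along $\Gamma_0$, the function $\Rp\varphi$ increases from $0$ to $F(s)$ on $[-\zeta_0,\zeta_0]$, decreases strictly on $[\zeta_0,iR]$, varies by $O(1/R)$ on the arc, and decreases on $[-iR,-\zeta_0]$. We fix $R>|k|$ so large that $\Rp\varphi<F(s)$ on $\Gamma_0\setminus\{\zeta_0\}$.

Since $\varphi'(\zeta_0)=1$, in a small disc $|\zeta-\zeta_0|\le r$, not containing $\pm k$, the function $\Rp\varphi$ is strictly increasing with respect to $\Rp\zeta$. Let $\Gamma_1$ be obtained from $\Gamma_0$ by replacing the vertical diameter of this disc with its left semicircle. Then, for some $\delta_0\in(0,F(s))$,
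\begin{equation}\label{gap}
\Rp\varphi\le F(s)-2\delta_0\quad\text{on }\Gamma_1.
\end{equation}

{\em Step 3: matrix elements.} Fix an integer $j\ge\max\{0,m/p\}$ and $0<\delta\le1$. Let
$$
\zeta(t)=-\zeta_0+\frac1n+it,\qquad|t|\le\delta n^{-1/2},
$$
and $\zeta_1=\zeta(t_1)$, $\zeta_2=\zeta(t_2)$. We have
$$
\int_0^\infty w_{\zeta_1}e_{\zeta_2}\,y^jdy=\frac{j!}{(1-\varpi)G(\zeta_1)}\int_\Gamma\frac{G(\zeta)\,d\zeta}{(\zeta^2-k^2)(\zeta+\zeta_2)^{j+1}}.
$$
We deform $\Gamma$ into $\Gamma_1$, joined to $\zeta_1$ at both ends by a segment of length $o(1)$. For large $n$ the only singularity crossed is the pole $-\zeta_2$, which lies to the left of the imaginary axis and tends to $\zeta_0$. Since $\varphi'(\pm\zeta_0)=1$, Taylor's formula gives
$$
n\varphi(\zeta_1)=1+int_1+O(\delta^2+n^{-1}),\qquad n\varphi(-\zeta_2)=n\varphi(\zeta_0)-1-int_2+O(\delta^2+n^{-1}).
$$
In particular $|G(\zeta_1)|\simeq1$ and, by \eqref{gap}, the deformed contour contributes $O(e^{n(F(s)-\delta_0)})$. The pole contributes
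$$
\frac{2\pi i}{(1-\varpi)G(\zeta_1)}\,\frac{d^j}{d\zeta^j}\Big(\frac{G(\zeta)}{\zeta^2-k^2}\Big)\Big|_{\zeta=-\zeta_2}=2\pi i\,n^j\,\frac{G(-\zeta_2)}{G(\zeta_1)}\,\frac{1+o(1)}{\zeta_0^2-k^2}.
$$
Moreover $(c\zeta_1+i\beta)/(k^2-\zeta_1^2)=-n(1+o(1))$ and $\int_0^\infty e_{\zeta_1}e_{\zeta_2}y^jdy=O(1)$. Recalling that $\Rp\varphi(\zeta_0)=F(s)$, we conclude that
\begin{equation}\label{element}
\int_0^\infty u_{\zeta(t_1)}e_{\zeta(t_2)}\,y^jdy=\gamma_0\,n^{j+1}e^{n\varphi(\zeta_0)}e^{-in(t_1+t_2)}\big(1+O(\delta^2)+o(1)\big).
\end{equation}
Here $\gamma_0\ne0$ is a constant, $O(\delta^2)$ is uniform in $n,t_1,t_2$, and $o(1)\to0$ as $n\to\infty$ uniformly in $t_1,t_2$. We fix $\delta$ so small that the last factor has real part at least $1/2$ for large $n$.

{\em Step 4: averaging.} Take $0\le\chi\in C_c^\infty(-\delta,\delta)$ with integral $1$, and set
$$
u=\sqrt n\int\chi(\sqrt n\,t)\,e^{int}u_{\zeta(t)}\,dt\in\cS_\nu.
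$$
By Step 1, with $\hat\chi(r)=\int\chi(t)e^{-irt}dt$,
$$
f:=(k^2-A)u=\sqrt n\int\chi(\sqrt n\,t)\,e^{int}e_{\zeta(t)}\,dt=e^{(\zeta_0-1/n)y}\,\hat\chi\Big(\frac{y-n}{\sqrt n}\Big).
$$
From \eqref{element} we get $\big|\int_0^\infty uf\,y^jdy\big|\ge\frac12|\gamma_0|\,n^{j+1}e^{nF(s)}$. Since $\hat\chi$ is a Schwartz function, $m>-1$ and $j\geq m/p$,
$$
\|f\|_{L^p_m}\le Cn^{\frac mp+\frac1{2p}},\qquad\|y^{j-m/p}f\|_{L^{p'}(\R_+;dy)}\le Cn^{j-\frac mp+\frac1{2p'}}.
$$
The product of these two bounds is $Cn^{j+1/2}$. H\"older's inequality therefore gives $n^{j+1}e^{nF(s)}\|f\|_{L^p_m}\le Cn^{j+1/2}\|u\|_{L^p_m}$, as required.\qed

\section{Spectrum and resolvent of $\cL=\Delta_x+2a\cdot\nabla_xD_y+B$}\label{sec L}

In this section $c>-1$ and $\ell=|c||a|(1-|a|^2)^{-1/2}$, so that $\Lambda=K\ell$. Since $Q_a(\xi)\ge(1-|a|^2)|\xi|^2$,
\begin{equation}\label{beta}
|c\,a\cdot\xi|\le\ell\sqrt{Q_a(\xi)},\qquad\text{with equality if $\xi$ is parallel to $a$.}
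\end{equation}
The operator $\cL$ is real and homogeneous of degree $2$. Hence the norm of $\lambda(\lambda-\cL)^{-1}$, and the best constant in $|\lambda|\,\|U\|\le C\|(\lambda-\cL)U\|$, depend only on $|\arg\lambda|$. When $|\arg\lambda|=\pi-\eps$ we may thus take
\begin{equation}\label{normal}
\lambda=-\cot\eps+i,\qquad|\lambda|=\frac1{\sin\eps}.
\end{equation}
Then $\lambda+Q_a(\xi)=-s+i$ with $s=\cot\eps-Q_a(\xi)$, which is the setting of Section \ref{sec 1d}.

\subsection{The operator $\cL$ in $L^2_c$}

\begin{teo}\label{teo L2}
In $L^2_c$ the resolvent set of $\cL$ contains $\Sigma_\pi$, and
$$
\|\lambda(\lambda-\cL)^{-1}\|\le C\eps^{-M}e^{\Lambda/\sqrt\eps},\qquad|\arg\lambda|=\pi-\eps,\quad0<\eps\le\pi.
$$
If $ca\ne0$, this holds with $M=5/4$.
\end{teo}
{\sc Proof.} By Theorem \ref{teo MNS} we may assume $\eps\le\pi/2$. Let $\lambda$ be as in \eqref{normal} and $U\in C_c^\infty(\R^N)\otimes\mathcal D$, with Fourier transform $\hat U$ in $x$. Fix $\xi$ and put $\nu=a\cdot\xi$. Then $u=e^{i\nu y}\hat U(\xi,\cdot)\in\cS_\nu$ and, by \eqref{gauge},
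$$
f=(k^2-A)u=e^{i\nu y}\,\widehat{(\lambda-\cL)U}(\xi,\cdot).
$$
If $s\le-1$, Proposition \ref{upper 1d}(i) gives $\|u\|\le\|f\|$. If $-1<s\le\cot\eps$, then $|k|^2\le C/\eps$ and, by \eqref{beta}, $|\beta|\le\ell\sqrt{\cot\eps-s}\le C/\sqrt\eps$. Since $F(s)=0$ for $s\le0$ and $\cot\eps\le1/\eps$, we also have $|\beta|F(s)\le\ell F(s)/\sqrt\eps$. Proposition \ref{upper 1d}(ii) yields
\begin{equation}\label{fibre}
\|u\|\le C\eps^{-M}e^{\ell F(s)/\sqrt\eps}\|f\|\le C\eps^{-M}e^{\Lambda/\sqrt\eps}\|f\|.
\end{equation}
If $ca\ne0$, choose a compact $J\subset(0,\infty)$ outside of which $F\le K/2$. For $s\notin J$ the middle term in \eqref{fibre} is at most $Ce^{\Lambda/\sqrt\eps}\|f\|$. For $s\in J$, Proposition \ref{upper 1d}(iii) gives $\|u\|\le C\eps^{-1/4}e^{\Lambda/\sqrt\eps}\|f\|$.

By Plancherel's theorem and \eqref{normal},
$$
|\lambda|\,\|U\|_{L^2_c}\le C\eps^{-M}e^{\Lambda/\sqrt\eps}\|(\lambda-\cL)U\|_{L^2_c},
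$$
with $M=5/4$ if $ca\neq0$. This holds on a core, hence on $D(\cL)$. So $\Sigma_\pi$ contains no approximate eigenvalue, and therefore no boundary point of the spectrum. Being connected and meeting the resolvent set, $\Sigma_\pi$ is contained in it.\qed

\subsection{Bounds for $e^{z\cL}$}

We denote by $E(\eps)$ any quantity of the form $C\eps^{-M}e^{\Lambda/\sqrt\eps}$, with $C,M$ independent of $\eps$. For $0<\eps\le1/10$ we have $(\eps-3\eps^2)^{-1/2}\le\eps^{-1/2}+C$. Thus we may change angles by $3\eps^2$ without affecting this form.

\begin{teo}\label{teo kernel}
The semigroup $e^{z\cL}$ is analytic in $\C_+$ and consists of integral operators. For $0<\eps\le1/10$ and $z\in\Sigma_{\pi/2-\eps}$
\begin{equation}\label{complex gauss}
|p_\cL(z,X,Y)|\le\frac{C\eps^{-M}e^{\Lambda/\sqrt\eps}}{\sqrt{V(X,|z|^{1/2})\,V(Y,|z|^{1/2})}}\exp\Big(-\frac{\eps^2|X-Y|^2}{C|z|}\Big).
\end{equation}
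In particular $|e^{z\cL}f|\le E(\eps)\,\mathcal Mf$.
\end{teo}
{\sc Proof.} All norms are those of $L^2_c$. Write $e^{z\cL}$ as the Cauchy integral of the resolvent over the rays $|\arg\lambda|=\pi-\eps+3\eps^2$, $|\lambda|\ge1/|z|$, joined by an arc of radius $1/|z|$. If $z\in\Sigma_{\pi/2-\eps+2\eps^2}$, then $\Rp(\lambda z)\le-|\lambda z|\sin(\eps^2)$ on the rays, and Theorem \ref{teo L2} gives $\|e^{z\cL}\|\le E(\eps)$.

Let $\Omega_1,\Omega_2$ be measurable sets at distance $d$. By \eqref{gauss}, the doubling property and Schur's test, $\|1_{\Omega_1}e^{t\cL}1_{\Omega_2}\|\le Ce^{-d^2/(Ct)}$ for $t>0$. Applying Proposition \ref{PL} to $\langle e^{z\cL}1_{\Omega_2}f_2,1_{\Omega_1}f_1\rangle$ we obtain
\begin{equation}\label{DG}
\|1_{\Omega_1}e^{z\cL}1_{\Omega_2}\|\le E(\eps)\exp\Big(-\frac{\eps^2d^2}{C|z|}\Big),\qquad z\in\Sigma_{\pi/2-\eps+\eps^2}.
\end{equation}

Now let $z\in\Sigma_{\pi/2-\eps}$ and $t=\eps^2|z|/8$. Then $z-2t\in\Sigma_{\pi/2-\eps+\eps^2}$ and $|z-2t|\simeq|z|$. By the semigroup law, $e^{z\cL}$ has the kernel
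$$
p_\cL(z,X,Y)=\int g_X\;e^{(z-2t)\cL}h_Y\,dV,\qquad g_X=p_\cL(t,X,\cdot),\quad h_Y=p_\cL(t,\cdot,Y).
$$
By \eqref{gauss} and doubling, for every $r\ge0$
$$
\|1_{\{|\cdot-X|\ge r\}}\,g_X\|\le CV(X,\sqrt t)^{-1/2}e^{-r^2/(Ct)},
$$
and likewise for $h_Y$. Take $r=|X-Y|/3$, and split $g_X$ and $h_Y$ into their parts inside and outside the balls of radius $r$ around $X$ and $Y$. We use \eqref{DG} for the term containing the two inner parts, and $\|e^{(z-2t)\cL}\|\le E(\eps)$ for the other three. This gives \eqref{complex gauss} with volumes of radius $\sqrt t$. By doubling, passing to the radius $|z|^{1/2}$ costs a power of $\eps$. The last assertion follows by summing over dyadic annuli around $X$, again at the cost of a power of $\eps$.\qed

\subsection{The operator $\cL$ in $L^p_m$}

\begin{teo}\label{teo Lp}
Let $0<\frac{m+1}p<c+1$ and let $\cL$ have domain $\WN$ in $L^p_m$.
\begin{itemize}
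\item[(i)] The spectrum of $\cL$ is $(-\infty,0]$. The semigroup $e^{z\cL}$ is analytic in $\C_+$ and bounded in every sector $\Sigma_{\pi/2-\eps}$.
\item[(ii)] $-\cL$ has a bounded $H^\infty$-calculus of angle zero.
\item[(iii)] There are $C,M>0$ such that $\|\lambda(\lambda-\cL)^{-1}\|\le C\eps^{-M}e^{\Lambda/\sqrt\eps}$ whenever $|\arg\lambda|=\pi-\eps$, $0<\eps\le\pi$.
\item[(iv)] If $\Lambda>0$, then $\|\lambda(\lambda-\cL)^{-1}\|\ge C^{-1}\eps^{-5/4}e^{\Lambda/\sqrt\eps}$ for the same $\lambda$.
\end{itemize}
\end{teo}
{\sc Proof.} By Theorem \ref{teo kernel} and the boundedness of $\mathcal M$, the operators $e^{z\cL}$ extend to $L^p_m$, with norm at most $E(\eps)$ in $\Sigma_{\pi/2-\eps}$. The extension is locally bounded and weakly holomorphic on dense sets, hence holomorphic. For real $z$ it is the semigroup of Theorem \ref{teo MNS}. Together with the last statement of Lemma \ref{slice}, this proves (i).

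Let $\arg\lambda=\pi-\eps$ with $\eps\le1/10$. The resolvent is the integral of $e^{-\lambda z}e^{z\cL}$ along the ray $\arg z=-(\pi/2-\eps+\eps^2)$, on which $\Rp(\lambda z)=|\lambda z|\sin(\eps^2)$. Hence
\begin{equation}\label{laplace}
\|\lambda(\lambda-\cL)^{-1}\|\le C\eps^{-2}\sup\big\{\|e^{z\cL}\|:z\in\Sigma_{\pi/2-\eps+2\eps^2}\big\}\le E(\eps).
\end{equation}
For larger $\eps$ the bound is contained in (i), and (iii) is proved.

In $L^2_c$ the operator $-\cL$ is m-accretive, and it is injective because $\cL u=0$ implies $\nabla u=0$. By Theorem \ref{teo kernel} we can apply Theorem \ref{teo Hinfty} with $w=y^{m-c}$. Since the resolvents are consistent, (ii) follows.

As $0$ is in the spectrum, $\|\lambda(\lambda-\cL)^{-1}\|\ge1$, so it suffices to prove (iv) for small $\eps$. Take $\lambda$ as in \eqref{normal} and $s>0$ with $F(s)=K$. Choose $\xi$ parallel to $a$ such that $Q_a(\xi)=\cot\eps-s$ and $\beta=c\,a\cdot\xi<0$. By \eqref{beta},
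$$
n=-\beta=\ell\sqrt{\cot\eps-s}=\frac\ell{\sqrt\eps}+O(\sqrt\eps).
$$
Let $u$ be given by Proposition \ref{lower 1d}. Lemma \ref{slice}, applied to $U=e^{-i\nu y}u$, and \eqref{gauge} give
$$
\|(\lambda-\cL)^{-1}\|\ge C^{-1}\sqrt n\,e^{nK}\ge C^{-1}\eps^{-1/4}e^{\Lambda/\sqrt\eps}.
$$
We conclude by multiplying by $|\lambda|\ge1/\eps$.\qed

\begin{cor}\label{cor rate}
Under the hypotheses of Theorem \ref{teo Lp},
$$
\lim_{\eps\to0}\ \sqrt\eps\,\log\sup_{z\in\Sigma_{\pi/2-\eps}}\|e^{z\cL}\|=\Lambda.
$$
If $ca\ne0$, then $\|\lambda(\lambda-\cL)^{-1}\|\simeq\eps^{-5/4}e^{\Lambda/\sqrt\eps}$ in $L^2_c$, and $\cL$ is not similar to a self-adjoint operator. Moreover, in this case no estimate
$$
\|h(-\cL)\|_{\mathcal B(L^p_m)}\le C\max_{0\le i\le j}\ \sup_{t>0}|t^ih^{(i)}(t)|
$$
can hold, whatever $j$ is, even for rational $h$.
\end{cor}
{\sc Proof.} The supremum is at least $1$ and at most $E(\eps)$, and for $\Lambda>0$ the matching lower bound follows from \eqref{laplace} and Theorem \ref{teo Lp}(iv). The second statement combines Theorems \ref{teo L2} and \ref{teo Lp}(iv). Similarity to a self-adjoint operator, or the displayed estimate for $h(t)=\lambda/(\lambda+t)$, would bound $\lambda(\lambda-\cL)^{-1}$ by a power of $1/\eps$.\qed

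\begin{os}
The angle $\pi/2$ is not shared by all the degenerate operators of \cite{MNS-deg}. If $c>0$, $\xi\neq0$ and $\zeta=\sqrt{Q_a(\xi)}+i\,a\cdot\xi$, then $y\cL_\xi e_\zeta=-c\zeta e_\zeta$, and $|\arg\zeta|=\omega_a$ when $\xi$ is parallel to $a$. By the cut-off argument of Lemma \ref{slice}, $-c\zeta$ is an approximate eigenvalue of $y\cL$. For this operator, therefore, the angle cannot exceed $\pi/2-\omega_a$.
\end{os}

\section{General operators, oblique derivative and the range of $m$}\label{sec general}

We first show that \eqref{range} is necessary.

\begin{prop}\label{necessity}
Let $c,m\in\R$ and let $\cL$ be the operator \eqref{model}. If \eqref{range} fails, then $\lambda-\cL:\WN\to L^p_m$ is not bijective for any $\lambda\in\C$.
\end{prop}
{\sc Proof.} Suppose that it is bijective. By Lemma \ref{slice}, $\lambda\in\Sigma_\pi$. Let $\mathcal K_\alpha$ be the Macdonald function and
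$$
\psi(y)=y^{\frac{1-c}2}\mathcal K_{\frac{c-1}2}(\sqrt\lambda\,y),\qquad\text{so that}\qquad\psi'(y)=-\sqrt\lambda\,y^{\frac{1-c}2}\mathcal K_{\frac{c+1}2}(\sqrt\lambda\,y).
$$
Then $B\psi=\lambda\psi$, the functions $\psi,\psi'$ decay exponentially at infinity and, as $y\to0$,
\begin{equation}\label{psi}
\psi=O\big(y^{0\wedge(1-c)}|\log y|\big),\qquad y^{-1}\psi'=O\big(y^{0\wedge(-1-c)}|\log y|\big).
\end{equation}
There are three cases.

{\em Case $\mu>0\vee(c+1)$.} By \eqref{psi} and the equation, $\psi\in\WN(\R_+)$. This contradicts Lemma \ref{slice} with $\xi=0$.

{\em Case $\mu=c+1$.} Let $0\ne\chi\in C_c^\infty(-2,-1)$ and $U=y^{1-c}\chi(n^{-1}\log y)$. Then $\|U\|_{L^p_m}\le Ce^{-2n}$ and
$$
\frac{U'}y=y^{-1-c}\Big((1-c)\chi+\frac{\chi'}n\Big),\qquad BU=\frac{y^{-1-c}}n\Big((1-c)\chi'+\frac{\chi''}n\Big).
$$
Since $y^{m-(1+c)p}=y^{-1}$, we obtain $\|U'/y\|_{L^p_m}\ge C^{-1}n\,\|(\lambda-B)U\|_{L^p_m}$ for large $n$, both for $c\ne1$ and for $c=1$. This contradicts Lemma \ref{slice} again.

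{\em Case $\mu\le0$, $\mu<c+1$.} By \eqref{psi}, the functional $\Psi(f)=\int_0^\infty f\psi\,y^cdy$ is bounded on $L^p_m(\R_+)$. It vanishes on $(\lambda-B)C_c^\infty(\R_+)$ and so, by Lemma \ref{hardy} and density, on $(\lambda-B)\WN(\R_+)$. Choose $f\in C_c^\infty(\R_+)$ with $\Psi(f)\ne0$, and a real $\chi\in C_c^\infty(\R^N)$ with $\|\chi\|_2=1$. Let $u_R$ solve $(\lambda-\cL)u_R=\chi(x/R)f(y)$, so that $\|u_R\|_{\WN}\le CR^{N/p}$. The function $U_R=R^{-N}\int u_R(x,\cdot)\chi(x/R)\,dx$ belongs to $\WN(\R_+)$. Moving the $x$-derivatives onto $\chi(x/R)$ and using H\"older's inequality, we get $\|(\lambda-B)U_R-f\|_{L^p_m}\le C/R$ for $R\ge1$. Hence $\Psi(f)=0$, a contradiction.\qed

We now turn to
\begin{equation}\label{oblique}
\cL=\mathrm{Tr}\,(QD^2)+\frac{v\cdot\nabla}y,\qquad v=(b,c)\in\R^N\times\R,
\end{equation}
where $b=0$ if $c=0$. The domain is $W^{2,p}_{m,v}=\{u\in W^{2,p}_m:y^{-1}v\cdot\nabla u\in L^p_m\}$ if $c\ne0$, and $W^{2,p}_{m,v}=\WN$ if $v=0$. With $\gamma=q_{N+1,N+1}$ and $e=(0,\dots,0,1)$ we set
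\begin{equation}\label{ell}
\ell=\Big(\frac{Q^{-1}v\cdot v}\gamma-\frac{c^2}{\gamma^2}\Big)^{1/2},\qquad\Lambda=K\ell.
\end{equation}
For the operator \eqref{model} this agrees with \eqref{defF}. The number $\ell$ does not change when a multiple of $Qe$ is added to $v$, and it vanishes exactly when $v$ is a multiple of the conormal vector $Qe$. We shall use the identity
\begin{equation}\label{conj}
y^{-\sigma}\cL\,y^\sigma=\mathrm{Tr}\,(QD^2)+\frac{(v+2\sigma Qe)\cdot\nabla}y+\frac{\gamma\sigma(\sigma-1)+c\sigma}{y^2}.
\end{equation}

\begin{teo}\label{teo general}
Let $1<p<\infty$, $m\in\R$, and let $\cL$ be the operator \eqref{oblique} with domain $W^{2,p}_{m,v}$. If
$$
0<\frac{m+1}p<\frac c\gamma+1\qquad\text{or}\qquad\frac c\gamma+1<\frac{m+1}p\le0,
$$
then (i)--(iv) of Theorem \ref{teo Lp} hold, with $\Lambda$ given by \eqref{ell}. If $p=2$, $m=c/\gamma>-1$ and $\Lambda>0$, one can take $M=5/4$ in (iii). For all other values of $\frac{m+1}p$ the spectrum of $\cL$ is $\C$.
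\end{teo}
{\sc Proof.} We use the changes of variables of \cite[Section 8]{MNS}. An invertible linear map $P$ of $\R^{N+1}$ which preserves the coordinate $y$ induces a multiple of an isometry of $L^p_m$, and replaces $Q,v$ by $PQP^t,Pv$. It leaves $\gamma$, $c$ and $\ell$ unchanged. Take first $P(x,y)=(x-yb/c,y)$, if $b\ne0$, and then a map acting only on $x$. In this way $\cL$ becomes $\gamma$ times an operator \eqref{model} with parameter $c/\gamma$, and $W^{2,p}_{m,v}$ becomes $\WN$. The statements on the first range now follow from Theorems \ref{teo L2} and \ref{teo Lp}, and the last statement from Proposition \ref{necessity}.

Let $c/\gamma+1<\mu\le0$, and take $\sigma=1-c/\gamma$ in \eqref{conj}. The potential vanishes, and the new drift $\tilde v$ has last component $\tilde c=2\gamma-c$ and the same $\ell$. Multiplication by $y^\sigma$ is an isometry from $L^p_{\tilde m}$ onto $L^p_m$, where $\tilde m=m+p\sigma$, and
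$$
2<\frac{\tilde m+1}p=\mu+1-\frac c\gamma<\frac{\tilde c}\gamma+1.
$$
By Lemma \ref{hardy} it maps $W^{2,p}_{\tilde m,\tilde v}=Z^p_{\tilde m}$ onto $Z^p_m=W^{2,p}_{m,v}$. We are thus back in the first range.\qed

In the second range the weight forces the functions in the domain to vanish at $y=0$, and the conjugation just used is the one by which Negro \cite{Negro} treats Dirichlet conditions. It also carries our results over to the operators with a potential considered there. No restriction on $v$ is needed, so purely tangential drifts are included.

\begin{cor}
Let $v=(b,c)\in\R^{N+1}$ and $q\in\R$. Assume that the equation $\gamma\sigma(\sigma-1)+c\sigma=q$ has real roots, and let $\sigma$ be the larger one. If $-\sigma<\frac{m+1}p<\frac c\gamma+\sigma+1$, then the operator
$$
\mathrm{Tr}\,(QD^2)+\frac{v\cdot\nabla}y-\frac q{y^2},\qquad\text{with domain}\quad y^\sigma\,W^{2,p}_{m+p\sigma,\;v+2\sigma Qe},
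$$
satisfies (i)--(iv) of Theorem \ref{teo Lp} in $L^p_m$, with $\Lambda$ given by \eqref{ell}.
\end{cor}
{\sc Proof.} By \eqref{conj} this operator is isometrically similar to \eqref{oblique} in $L^p_{m+p\sigma}$, with drift $v+2\sigma Qe$. The last component of this drift is $c+2\sigma\gamma\ge\gamma>0$, and $0<\mu+\sigma<c/\gamma+2\sigma+1$. Hence Theorem \ref{teo general} applies.\qed

\end{document}
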